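\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

{\large
\begin{center}
PULSIVE FEEDBACK FROM ONE REFERENCE ORBIT GIVES STABLE MOTIONS OF EVERY PERIOD IN NONLINEAR OSCILLATORS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\noindent {\bf Abstract} \\
We consider a damped forced oscillator with a polynomial restoring force, controlled by equally spaced pulses proportional to the deviation from one period-1 orbit. Stable motions of periods 1, 2 and 4 have been obtained in this way numerically. We prove that tuning the strength of force pulses gives stable motions of every period, on a number of branches that grows exponentially with the period. Neither chaos nor genericity is assumed. For Duffing oscillators the same holds with the original pulses, which act on both position and velocity. For the non-symmetric oscillator those pulses connect every periodic saddle that crosses the reference orbit to a stable orbit of the same period. Three force pulses suffice to switch between periodic states.}

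\newpage

Since the work of Ott, Grebogi \& Yorke [1990], the unstable periodic orbits of a chaotic attractor have been regarded as a store of regular motions from which a controller may choose. Delayed feedback [Pyragas 1992] removed the need to know the chosen orbit, and Sieber [2016] proved that an extended version with pulsed gains stabilizes generic periodic orbits. In these methods the reference data, the delay or the gains are designed anew for each target.

Pulsed control has been applied both to maps [G\"u\'emez \& Mat\'ias 1993] and to flows [Osipov {\em et al.} 1998]. Rigorous results on the resulting cycles are known for maps, where the period is tied to the spacing of the pulses [Braverman \& Liz 2012] or a point of the desired cycle serves as the target [Braverman {\em et al.} 2020]. Litak, Ali \& Saha [2007] proposed something more economical for an oscillator with a non-symmetric potential. They kept one period-1 reference orbit and six pulses per period, and varied only the pulse strength. Their simulations showed stable orbits of periods 1, 2 and 4 along a period-doubling sequence. They suggested that other unstable orbits can be stabilized in this way, and that the method extends to other systems.

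The closest general theory is that of period-doubling cascades. Yorke \& Alligood [1983] and Franks [1985] showed that cascades accompany the formation of a horseshoe. Sander \& Yorke [2009, 2012] counted cascades in families with generic bifurcations, bounded periodic orbits, simple dynamics at one end and chaos at the other. For forced oscillators they could support these hypotheses only numerically. Individual period doublings of maps can be verified rigorously [H\'enot \& Lessard 2026]. Superlinear impulsive oscillators without damping can have infinitely many periodic solutions [Qian {\em et al.} 2015], but these are not attracting.

We use the continuation and index ideas of Yorke, Alligood and Franks. What we add is that the pulses themselves create orbits of all periods, and that the number of crossings with the reference orbit forces these orbits to pass through stability as the strength is varied. To our knowledge, stable motions of all periods have not previously been obtained for a given forced oscillator by tuning one feedback gain.

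We consider the equation
\begin{equation}\label{model}
\ddot x+\alpha\dot x+g(t,x)=0,\qquad g(t,x)=\gamma x^d+\sum_{i<d}c_i(t)x^i,
\end{equation}
where $\alpha>0$, $\gamma>0$, $d\ge2$, and the $c_i$ are $T$-periodic and of class $C^1$. For even $d$ the sign of $\gamma$ is no restriction. The case $d=3$ contains the hardening and double-well Duffing oscillators. The case $d=2$ contains the escape equation [Thompson 1989] used by Litak {\em et al.} [2007],
\begin{equation}\label{helm}
\ddot x+\alpha\dot x+\delta x+\gamma x^2=\mu\cos\omega t,\qquad T=2\pi/\omega .
\end{equation}

Let $x^*(t)$ be any $T$-periodic solution, the {\em reference orbit}. The deviation $Y=(w,v)=(x-x^*,\dot x-\dot x^*)$ obeys the {\em free system}
\begin{equation}\label{free}
\dot w=v,\qquad \dot v=-\alpha v-a(t,w)\,w,
\end{equation}
where $a(t,w)=[g(t,x^*+w)-g(t,x^*)]/w$ is a polynomial in $w$ with leading term $\gamma w^{d-1}$. Instantaneous pulses act at the times $t_j=jh$, where $h=T/m$ and the origin of time is arbitrary. {\em Proportional pulses},
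\begin{equation}\label{prop}
Y(t_j^+)=\rho\,Y(t_j^-),\qquad \rho=1+\epsilon,
\end{equation}
are those of Litak {\em et al.} [2007], idealized to zero duration. {\em Force pulses},
\begin{equation}\label{force}
w(t_j^+)=w(t_j^-),\qquad v(t_j^+)=v(t_j^-)-k\,w(t_j),
\end{equation}
need only a position measurement and a force actuator. We write $s$ for the strength $\rho$ or $k$. The admissible values are $k\ge0$, $0<\rho\le1$ for even $d$, and $0<\rho<e^{\alpha h/2}$ for odd $d$.

The Poincar\'e map $F_s$ from $t=0^+$ to $t=T^+$ is defined on an open set and is analytic in $(s,Y)$. Its Jacobian determinant is the constant $\rho^{2m}e^{-\alpha T}$ or $e^{-\alpha T}$, which lies in $(0,1)$. A {\em period-$N$ orbit} has least period $N$ under $F_s$. We denote by $\tau$ and $D$ the trace and determinant of the derivative of $F_s^N$ on it. The orbit is a sink if $|\tau|<1+D$, a direct saddle if $\tau>1+D$, and a flip saddle if $\tau<-1-D$. Stable always means asymptotically stable. A {\em period-$N$ window} is an open interval of strengths for each of which a stable period-$N$ orbit exists.

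For odd $d$ any $m\ge1$ is allowed. For even $d$, let $M>\alpha^2/4$ be an upper bound for $a(t,w)$ both on $w\le0$ and along all free periodic orbits. Such a bound exists by Lemma~\ref{large} below. For even $d$ we assume throughout that
\begin{equation}\label{spacing}
m\ge2,\qquad h<\ell:=\pi/\sqrt{M-\alpha^2/4}.
\end{equation}
This holds for all large $m$, and we shall see that it holds for the six pulses of Litak {\em et al.} [2007].

We say that a period-$N$ orbit present at strength $s_1$ {\em generates a window} if one of the following holds.
\begin{itemize}
\item[(S)] It is stable, and a stable period-$N$ orbit lies near it for every $s$ slightly below $s_1$.
\item[(B)] It lies on an analytic branch of period-$N$ orbits, defined on an interval $(s_*,s_1]$, on which $\tau<1+D$ and $\tau/(1+D)$ takes every value in $(-1,1)$.
\end{itemize}
A branch of type (B) passes through $\tau=0$, where the multipliers $\pm i\sqrt D$ give the fastest decay compatible with $D$. Such branches from different orbits are disjoint, because a fixed point with $\tau\ne1+D$ continues uniquely. Our main result is the following.

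\begin{theorem}\label{all}
Consider either
\begin{itemize}
\item[(a)] force pulses, with any $d\ge2$, or
\item[(b)] proportional pulses, with $d$ odd.
\end{itemize}
There is an admissible strength $s_1$ such that for every $N\ge1$ a period-$N$ window lies below $s_1$. Moreover, at least
\[
\bigl(2^{mN-1}-2^{mN/2+1}\bigr)/N
\]
distinct period-$N$ orbits present at $s_1$ generate windows.
\end{theorem}

The second result concerns the unstable orbits of the free system. Under Eq.~\ref{prop} with $\epsilon\neq0$, every orbit other than the reference jumps at each pulse, so it is never exactly a free orbit. The relation between the two is one of continuation. Let
\[
\mathcal S_n=\{(\rho,Y):0<\rho\le1,\ F_\rho^n(Y)=Y\}.
\]
Two periodic orbits are {\em connected} if, for some $n$, they have points in the same connected component of $\mathcal S_n$. An orbit {\em crosses} the reference if its $w$ changes sign.

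\begin{theorem}\label{upo}
Consider proportional pulses and any $d\ge2$. Let $\Gamma$ be a free period-$N$ saddle that crosses the reference orbit, or the reference orbit itself if it is a flip saddle.
\begin{itemize}
\item[(a)] There is a period-$N$ window in $-1<\epsilon<0$ whose stable orbits are connected to $\Gamma$. If $\Gamma$ is a flip saddle other than the reference, then (B) holds for $\Gamma$ itself.
\item[(b)] Either such windows exist for all the periods $N,2N,4N,\dots$, or they exist up to some period $2^lN$ at which the free system already has a stable orbit connected to $\Gamma$.
\end{itemize}
\end{theorem}

The third result concerns switching.

\begin{theorem}\label{switch}
Consider force pulses, and let $\Gamma$ be a stable periodic orbit at strength $k$. Suppose that the state just before $t_j$ has $w\neq0$ and lies on a controlled trajectory that exists up to $t_{j+1}$, as is the case on or near any periodic orbit. Then strengths of either sign can be chosen at $t_j,t_{j+1},t_{j+2}$ so that, with strength $k$ afterwards, the trajectory converges to $\Gamma$.
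\end{theorem}

For the non-symmetric oscillator the hypotheses can be made explicit.

\begin{proposition}\label{explicit}
For Eq.~\ref{helm}, the condition in Eq.~\ref{spacing} holds if $m\ge2$ and
\begin{equation}\label{check}
m^2\omega^2+\alpha^2>8\sqrt{\delta^2+4|\gamma\mu|}.
\end{equation}
If the reference is a flip saddle, all other free periodic orbits cross it, with at most one exception.
\end{proposition}

Litak {\em et al.} [2007] take $\delta=1$, $\omega=0.85$ and $\gamma\mu=1.089\cdot0.608$. The right side of Eq.~\ref{check} is then below $15.3$, while $m^2\omega^2>18$ for $m\ge5$. Their six pulses therefore satisfy the condition for every $\alpha>0$.

\begin{proof}
Put $z=\gamma x+\delta/2$ and $A=\delta^2/4+|\gamma\mu|$, so that $\ddot z+\alpha\dot z+z^2\le A$. Suppose that a periodic solution has a maximum $z_1>2\sqrt A$. There $\ddot z<0$, so $\dot z>0$ between the preceding critical point and the maximum. At that critical point $\ddot z\ge0$, so the value $z_0$ there satisfies $z_0^2\le A$. With $U(z)=z^3/3-Az$, the quantity $\dot z^2/2+U(z)$ does not increase while $\dot z>0$. Hence
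\[
U(z_1)\le U(z_0)\le\tfrac23A^{3/2}=U(2\sqrt A),
\]
which is impossible for $z_1>2\sqrt A$. Thus $z\le2\sqrt A$ on all periodic orbits. Since $a=z+z^*$, any $M\ge4\sqrt A$ exceeding $\alpha^2/4$ will do, and Eq.~\ref{check} allows us to choose it so that $h<\ell$.

Now let $x_1<x_2$ be periodic solutions, let $u=x_2-x_1$, and let $x_3$ be any periodic solution. The periodic function $y=(x_1-x_3)/u$ satisfies
\[
\ddot y+(\alpha+2\dot u/u)\dot y=\gamma(x_2-x_3)y .
\]
It cannot have a positive maximum, so $x_1\le x_3$. Thus, of two orbits that do not cross, the lower one is the lowest of all periodic orbits.

If the reference were the lower one, then $w>0$ would solve Eq.~\ref{free} with $a(t,w)>a(t,0)$. By Sturm comparison, no nonzero solution of the variational equation
\begin{equation}\label{var}
\ddot\xi+\alpha\dot\xi+a(t,0)\xi=0
\end{equation}
could vanish twice. But a Floquet solution with a negative multiplier vanishes infinitely often. So only the lowest orbit can fail to cross the reference.
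\end{proof}

We prepare the proofs of the theorems by describing free motions of large amplitude.

\begin{lemma}\label{large}
Given $\eta,L>0$, there is $R$ such that every free solution with $|Y(t')|\ge R$ at some time $t'$ has the following properties.
\begin{itemize}
\item[(a)] For odd $d$, $w$ has at least $L$ zeros in each of $(t'-\eta,t')$ and $(t',t'+\eta)$.
\item[(b)] For even $d$, existence on $[t',t'+\eta]$ implies $w<-L$ and $v>L|w|$ at $t'$. Existence on $[t'-\eta,t']$ implies $w<-L$ and $v<-L|w|$ at $t'$.
\end{itemize}
For odd $d$ all free solutions are global. For every $d$ the free periodic orbits of all periods lie in one bounded set.
\end{lemma}

\begin{proof}
Put $\mathcal E=v^2/2+\int_0^wa(t,u)u\,du$. Since $\gamma$ is constant,
\begin{equation}\label{energy}
\dot{\mathcal E}=-\alpha v^2+O(1+|w|^d).
\end{equation}
For odd $d$ this excludes blow-up in either time direction. In that case $V=\mathcal E+\alpha wv/2+\alpha^2w^2/4$ tends to infinity with $|Y|$, and
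\[
\dot V=-\tfrac\alpha2(v^2+\gamma w^{d+1})+O(1+|w|^d)
\]
is negative for large $|Y|$. On a periodic orbit $\dot V=0$ where $V$ is largest, so these orbits are uniformly bounded. For even $d$ the bound follows from (b), whose two conclusions are incompatible.

Suppose that (a) or (b) fails along a sequence of solutions and times with $\lambda=|w(t')|+|v(t')|^{2/(d+1)}\to\infty$. The functions
\[
W_\lambda(\zeta)=\lambda^{-1}w\bigl(t'+\lambda^{-(d-1)/2}\zeta\bigr)
\]
have initial data in a compact set that excludes the origin. A subsequence converges in $C^1$, on compact subsets of the existence interval of the limit, to a nonzero solution of
\begin{equation}\label{limit}
W''+\gamma W^d=0 .
\end{equation}
For odd $d$, $W$ is periodic with simple zeros, which gives (a).

Let $d$ be even. We treat forward existence. The sign of $\alpha$ is not used, so the backward case follows by reversing time. The function $W$ is concave. If $W'<0$ at some $\zeta\ge0$, then $W$ later enters the region $W<0$, $W'<0$. So there are a fixed time and small constants $c,\beta>0$ such that, for large $\lambda$, the function $U=-W_\lambda$ satisfies $U>c$ and $U'>\beta U^{(d+1)/2}$ at that time. Wherever $U\ge c$ and $U'=\beta U^{(d+1)/2}$, we have
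\[
\bigl(U'-\beta U^{(d+1)/2}\bigr)'=\bigl(\gamma-\tfrac{d+1}2\beta^2+o(1)\bigr)U^d>0 .
\]
The inequality $U'>\beta U^{(d+1)/2}$ therefore persists, and $U$ blows up at a bounded value of $\zeta$. Then $w$ blows up before $t'+\eta$, contrary to assumption.

Hence $W'\ge0$ for all $\zeta\ge0$. Then $W$ exists for all such $\zeta$ and $W'$ converges, so the monotone function $W$ tends to $0$. As $W\not\equiv0$, this forces $W(0)<0<W'(0)$. Scaling back gives $w(t')\to-\infty$ and $v(t')/|w(t')|\to+\infty$, which proves (b).
\end{proof}

Write $(v,w)=|Y|(\cos\theta,\sin\theta)$. Between pulses,
\begin{equation}\label{angle}
\dot\theta=\cos^2\theta+\alpha\sin\theta\cos\theta+a(t,w)\sin^2\theta ,
\end{equation}
so $\theta$ passes multiples of $\pi$ only upwards. A proportional pulse leaves $\theta$ unchanged, and a force pulse does not carry it across a multiple of $\pi$.

For a nonzero fixed point of $F_s^n$, define the {\em crossing number} $Z$ as the number of zeros of $w$ in $[0,nT)$. It is the increment of $\theta$ divided by $\pi$. Hence $Z$ is locally constant on the set of pairs $(s,Y)$ with $F_s^n(Y)=Y\neq0$, and it is bounded near $Y=0$.

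\begin{lemma}\label{shoot}
Consider free solutions on $[t_j,t_{j+1}]$.
\begin{itemize}
\item[(a)] For even $d$, those with both end states in a given bounded set are uniformly bounded.
\item[(b)] Fix $w(t_j)$ and vary $v(t_j)$. For odd $d$, $w(t_{j+1})$ takes arbitrarily large values of both signs as $v(t_j)\to+\infty$. For even $d$, the velocities for which the solution reaches $t_{j+1}$ form a bounded open set, and $w(t_{j+1})\to-\infty$ at its boundary. The same holds with the two ends exchanged.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Local existence gives a bound within some time $\eta$ of the ends. At the remaining times both parts of Lemma~\ref{large}(b) apply, so $|Y|<R$.

(b) For odd $d$ the flow is a homeomorphism of the plane, so the final state tends to infinity. By Lemma~\ref{large}(a) its angle grows without bound. It therefore meets both halves of the $w$-axis arbitrarily far out.

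For even $d$ the set is open by continuous dependence, and bounded by Lemma~\ref{large}(b) with $L>|w(t_j)|$. If the final states stayed bounded along a sequence tending to a boundary point, (a) would put that point in the set. So they tend to infinity, and Lemma~\ref{large}(b) gives $w(t_{j+1})\to-\infty$.
\end{proof}

We now turn to the controlled system. Part (c) of the next lemma adapts the finiteness theorem of Nakajima \& Seifert [1983].

\begin{lemma}\label{compact}
Fix $n$ and $Z_0$.
\begin{itemize}
\item[(a)] Over a compact interval of admissible strengths, the pairs $(s,Y)$ with $F_s^n(Y)=Y$ and either $Y=0$ or $Z\le Z_0$ form a compact set.
\item[(b)] For proportional pulses with $\rho$ small enough, no nonzero fixed point of $F_\rho^n$ has $0<Z\le Z_0$.
\item[(c)] For each admissible $s$, every fixed point of $F_s^n$ is isolated.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to bound the trajectories uniformly, since a limit of them is then again a periodic trajectory. For odd $d$, Lemma~\ref{large}(a) with $\eta=h/2$ and $L>Z_0$ gives a bound, which is even independent of $s$.

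Let $d$ be even. If one of the states $Y(t_j^\pm)$ is large, so is the other. Lemma~\ref{large}(b) then gives $v(t_j^-)<-L|w(t_j^-)|$ and $v(t_j^+)>L|w(t_j^+)|$. This is impossible under Eq.~\ref{prop}, which preserves the sign of $v$. It is impossible under Eq.~\ref{force} when $2L\ge k$. So these states are bounded, and Lemma~\ref{shoot}(a) applies.

(b) There are $\eta,C>0$ such that $|Y(t_j^+)|\le\eta$ implies $|Y(t_{j+1}^-)|\le C|Y(t_j^+)|$. If $\rho C<1$, any trajectory with $|Y(t_j^+)|\le\eta$ for some $j$ decays to zero. A nonzero periodic orbit therefore has $|Y(t_j^-)|>\eta/\rho$ for all $j$. For odd $d$ and small $\rho$, this contradicts the bound in (a).

For even $d$ and small $\rho$, Lemma~\ref{large}(b) gives $w<0$ and $r:=v/w>L$ just before each pulse, hence also just after it. While $w<0$,
\[
\dot r=-r^2-\alpha r-a\ge-r^2-\alpha r-M .
\]
The solution of $\dot r=-r^2-\alpha r-M$ starting at $L$ remains finite for a time that tends to $\ell$ as $L\to\infty$. By Eq.~\ref{spacing} we can fix $L$ so that this time exceeds $h$. As $r\to-\infty$ just before a zero of $w$, there is no zero between pulses. Hence $Z=0$.

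(c) The determinant is less than $1$, so $I-(F_s^n)'$ has rank at least one. One of the two fixed point equations thus defines a regular analytic arc, on which the other vanishes identically or at isolated points. Consequently the non-isolated fixed points form a one-dimensional manifold without boundary, closed in the set of fixed points.

On a component of this manifold $Z$ is bounded, so by (a) the component is a Jordan curve. The integral $\oint v\,dw$ over it is nonzero, being its area up to sign. When the curve is carried along by the dynamics, this integral decays at rate $\alpha$ between pulses. It is multiplied by $\rho^2$ at a proportional pulse and is unchanged by a force pulse. After time $nT$ it has been multiplied by a factor less than $1$, although every point has returned. This is a contradiction.
\end{proof}

For a period-$N$ point, let $i_1$ and $i_2$ be its fixed point indices under $F_s^N$ and $F_s^{2N}$. The following link between index and stability is classical (compare Ortega [1990]).

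\begin{lemma}\label{index}
The index under $F_s^{lN}$ is $i_1$ for odd $l$ and $i_2$ for even $l$. If $\tau>-1-D$, then $i_1=i_2\le1$. If $\tau\le-1-D$, then $i_1=1$ and $i_2\le1$. In both cases the orbit is stable exactly when $i_2=1$. A direct saddle has $i_1=-1$.
\end{lemma}

\begin{proof}
For hyperbolic orbits the indices are signs of determinants. Otherwise the multipliers are $1,D$ or $-1,-D$. By the reduction principle [Kuznetsov 2004, Sec.~5.1], the map is then locally conjugate to the product of a linear contraction and a local homeomorphism $f$ of the line. Indices and stability are those of $f$.

An increasing map of the line and all its powers have the same index at an isolated fixed point. This index is $-1$, $0$ or $1$, and it is $1$ exactly when the point attracts from both sides. A decreasing map has index $1$. Apply these facts to $f$ when the multiplier is $1$, and to $f^2$ and the odd powers of $f$ when it is $-1$.
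\end{proof}

\begin{lemma}\label{cont}
Let $Y_1\ne0$ be a period-$N$ point at strength $s_1$ with $i_1=1$ and crossing number $Z$. Suppose that at some admissible $s_0<s_1$ no nonzero fixed point of $F_{s_0}^N$ has crossing number $Z$. Then $Y_1$ generates a window in $(s_0,s_1)$. Alternative (B) holds whenever $\tau\le-1-D$.
\end{lemma}

\begin{proof}
Suppose first that $\tau>-1-D$. Then $Y_1$ is stable by Lemma~\ref{index}. For nearby $s$, the nearby fixed points of $F_s^N$ are finite in number and their indices sum to $1$. One of them has positive index. It still has least period $N$ and $\tau>-1-D$, so it is stable. This is (S).

Now let $\tau\le-1-D$. By the implicit function theorem there is a maximal interval $(s_*,s_1]\subset(s_0,s_1]$ on which $Y_1$ continues to an analytic branch $Y(s)$ with $\tau<1+D$.

Suppose that $F_s^e(Y(s))=Y(s)$ at some $s$, for a proper divisor $e$ of $N$. Since $1$ is not a multiplier of $F_s^N$, it is not one of $F_s^e$. This fixed point of $F_s^e$ therefore continues, and by uniqueness its continuation is the branch. The set of such $s$ is thus open and closed. It does not contain $s_1$, so it is empty. In the same way $Y(s)\neq0$ throughout. Hence the least period and $Z$ are constant on the branch.

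By Lemma~\ref{compact}(a) the branch has a limit point as $s\downarrow s_*$. If $\tau<1+D$ there, the branch extends through $s_*$ and remains nonzero. This contradicts maximality if $s_*>s_0$, and the hypothesis if $s_*=s_0$. So $\tau=1+D$ at the limit point, and (B) follows from the intermediate value theorem.
\end{proof}

To prove Theorem~\ref{all} it remains to find enough points to which Lemma~\ref{cont} applies. We use a degree argument in the spirit of the anti-integrable limit [Aubry \& Abramovici 1990] and of topological horseshoes [Zgliczy\'nski 1996].

\begin{proof}[Proof of Theorem~\ref{all}]
Put $q=mN$, and let $f_j$ be the map that advances the state by one free interval and one pulse. Fixed points of $F_s^N$ correspond to zeros of
\[
H=(H_j)_{j\in\mathbb Z/q\mathbb Z},\qquad H_j=Y_j-f_{j-1}(Y_{j-1}).
\]
Taking $H_1,\dots,H_{q-1}$ as variables in place of $Y_1,\dots,Y_{q-1}$ shows that the local degree of $H$ equals the fixed point index. To each word $\sigma\in\{0,1\}^q$ we shall attach a box, with disjoint boxes for different words, on which
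\begin{equation}\label{deg}
\deg H=(-1)^{q-1}\prod_j(-1)^{\sigma_j}.
\end{equation}
This equals $1$ when $\sigma$ has an odd number of zeros. The box then contains a fixed point of positive index, that is, of index $1$.

{\em Boxes for force pulses.} Let $(\varphi_j,\psi_j)$ be the free flow from $t_j$ to $t_{j+1}$. We choose disjoint compact intervals $I_j^0,I_j^1$, depending only on $j$ modulo $m$, on which $\varphi_j(0,\cdot)$ is defined. We require it to be negative at the left end of $I_j^0$ and positive at the right end, with the opposite signs for $I_j^1$.

For even $d$, Eq.~\ref{spacing} and Sturm comparison in Eq.~\ref{var} give $\partial_v\varphi_j(0,0)>0$. Take $I_j^0=[-c,c]$ with $c$ small. By Lemma~\ref{shoot}(b) we can take $I_j^1=[2c,c']$ for a suitable $c'$.

For odd $d$, the free periodic orbits are uniformly bounded. By Eq.~\ref{angle} they have at most some fixed number $Z_*$ of crossings in any interval $[t_j,t_{j+1})$. By Lemmas~\ref{shoot}(b) and~\ref{large}(a), we can choose both intervals so far out that every free solution with $v(t_j)$ in one of them has more than $Z_*$ crossings in $(t_j,t_{j+1})$.

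Choose $\eta>0$ so small that the flow is defined on all the rectangles $[-\eta,\eta]\times I_j^{0}$ and $[-\eta,\eta]\times I_j^{1}$. We also require that $|\varphi_j|>\eta$, with the signs above, on the sides where $v$ is an endpoint. The box of $\sigma$ is the set of post-pulse states
\[
|w_j|\le\eta,\qquad v_j\in I_j^{\sigma_j}.
\]
We have $H_j=(w_j-\varphi_{j-1},\,v_j-\psi_{j-1}+k\varphi_{j-1})$, where $\varphi_{j-1}$ and $\psi_{j-1}$ are evaluated at $Y_{j-1}$. Add $k$ times the first entry to the second, and divide the second by $k$. This does not change the degree, and it gives
\[
\Bigl(w_j-\varphi_{j-1},\ \ w_j+\frac{v_j-\psi_{j-1}}k\Bigr).
\]
Fix $k=s_1$ so large that the fraction is smaller than $\eta$ in modulus on all boxes. This choice does not depend on $N$.

The first entry has the sign of $-\varphi_{j-1}$ when $v_{j-1}$ is an endpoint. The second has the sign of $w_j$ when $|w_j|=\eta$. Hence the straight-line homotopy to the affine map with components
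\[
\bigl(-(-1)^{\sigma_{j-1}}(v_{j-1}-\bar v_{j-1}),\ w_j\bigr),
\]
where $\bar v_j$ is the midpoint of $I_j^{\sigma_j}$, has no zeros on the boundary. Shifting the first entries cyclically contributes $(-1)^{q-1}$ to the determinant. What remains are $2\times2$ blocks with determinants $(-1)^{\sigma_j}$. This proves Eq.~\ref{deg}.

{\em Crossing numbers for force pulses.} We show that the nonzero orbits in the boxes have a crossing number that does not occur at $s_0=0$. For odd $d$ this holds by the choice of the intervals.

For even $d$, consecutive zeros of $w$ on a free periodic orbit are at least $\ell>h$ apart by Sturm comparison, so $Z<mN$ at $k=0$. On the orbits in the boxes, $|a|$ has a bound independent of $k$ and $N$. Suppose that $w$ has no zero in $(t_j-h/2,t_j+h/2)$. Then $r=v/w$ solves $\dot r=-r^2-\alpha r-a$ without blow-up on both halves of this interval. This forces $r(t_j^-)\le C$ and $r(t_j^+)\ge-C$, with $C$ depending only on $\alpha$, $h$ and the bound for $|a|$. But $r(t_j^-)-r(t_j^+)=k$. Taking also $s_1>2C$, we obtain a zero in each of these intervals, so $Z\ge mN$.

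{\em Boxes for proportional pulses, $d$ odd.} Put $E=v^2/2+\gamma w^{d+1}/(d+1)$ and define an angle $\chi$ by
\[
v=\sqrt{2E}\cos\chi,\qquad \operatorname{sgn}(w)\sqrt{\gamma w^{d+1}/(d+1)}=\sqrt E\sin\chi .
\]
A pulse keeps $\chi$ in its quadrant and adds to $\log E$ the amount
\[
P(\chi)=\log(\rho^2\cos^2\chi+\rho^{d+1}\sin^2\chi).
\]

All the following limits are uniform as $E\to\infty$. We have $\mathcal E/E\to1$, and Eq.~\ref{energy} gives $(\log\mathcal E)^{\displaystyle\cdot}=-\alpha v^2/E+o(1)$. By the scaling in Lemma~\ref{large}, each full turn is approximated by a period of Eq.~\ref{limit}. It therefore lasts $(c_0+o(1))E^{-\kappa}$, where $c_0>0$ and $\kappa=(d-1)/(2d+2)$. For Eq.~\ref{limit} the means of $W'^2$ and $\gamma W^{d+1}$ over a period are equal. So the mean of $v^2/E$ over a turn is $2(d+1)/(d+3)+o(1)$. Summing over the turns in a free interval gives
\[
\log E(t)=\log E(t_j^+)-b\,\frac{t-t_j}h+o(1),\qquad b=\frac{2\alpha h(d+1)}{d+3}.
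\]
The number of turns in that interval is then $(c_1+o(1))E(t_j^+)^\kappa$ for a constant $c_1>0$.

Fix $\rho=s_1$ with $2\alpha h/(d+3)<\log\rho<\alpha h/2$. This is admissible, and
\[
P(0)=P(\pi)=2\log\rho<b<(d+1)\log\rho=P(\pi/2).
\]
Choose compact intervals $I^0\subset(\pi/2,\pi)$ and $I^1\subset(0,\pi/2)$ across which $b-P$ changes sign, upwards and downwards respectively. Choose $\eta>0$ with $|b-P|>3\eta$ at their ends.

We write $H$ for the pre-pulse states, in the coordinates $(\log E,\chi)$. Put $\chi_j=\chi(t_j^-)$ and $u_j=\log E(t_j^-)+P(\chi_j)=\log E(t_j^+)$. This change of variables is a shear and preserves orientation. For orbits that make $K$ turns between pulses,
\[
H_j=\Bigl(u_j-u_{j-1}+b-P(\chi_j)+o(1),\ \ \chi_j-\chi_{j-1}+2\pi K-2\pi(c_1+o(1))e^{\kappa u_{j-1}}\Bigr).
\]
Define $\bar u$ by $c_1e^{\kappa\bar u}=K$. The box of $\sigma$ is $|u_j-\bar u|\le\eta$, $\chi_j\in I^{\sigma_j}$.

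Fix a large integer $K$, independent of $N$. The first entry has the sign of $b-P(\chi_j)$ when $\chi_j$ is an endpoint. The second has the sign of $\bar u-u_{j-1}$ when $|u_{j-1}-\bar u|=\eta$. As before, $H$ is homotopic to the affine map with components
\[
\bigl((-1)^{\sigma_j}(\chi_j-\bar\chi_j),\ \bar u-u_{j-1}\bigr),
\]
where $\bar\chi_j$ is the midpoint of $I^{\sigma_j}$. Its determinant is given by Eq.~\ref{deg}. These orbits have $Z=2Kq>0$, and by Lemma~\ref{compact}(b) this value does not occur at a small $s_0$.

{\em Counting.} Keep the words with an odd number of zeros that are not invariant under any nontrivial cyclic shift by a multiple of $m$. For even $d$, also discard the word consisting only of zeros. Each remaining word gives a nonzero point of least period $N$ with $i_1=1$, and Lemma~\ref{cont} applies to it.

The word with a single zero in the first place is always kept; for even $d$ this uses $m\ge2$. Of the $2^{q-1}$ words with an odd number of zeros, at most $2^{q/2+1}$ are discarded. Each orbit accounts for at most $N$ words. This gives both assertions.
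\end{proof}

The proof of Theorem~\ref{upo} uses the index relations of Levinson [1944] and Massera [1949] on connected sets of orbits, in the manner of Franks [1985].

\begin{proof}[Proof of Theorem~\ref{upo}]
We first extend $Z$ to the line $Y=0$ in $\mathcal S_n$. If Eq.~\ref{var} has a real nonzero solution with $\xi(t+nT)=c\,\xi(t)$ for some $c$, assign to the line the number of zeros of $\xi$ in $[0,nT)$. By Sturm's separation theorem this does not depend on $\xi$. Otherwise assign any value.

If nonzero points of $\mathcal S_n$ tend to the line, their directions accumulate only at initial directions of such solutions $\xi$. Since Eq.~\ref{angle} is continuous at $Y=0$, the extended $Z$ is locally constant on all of $\mathcal S_n$. It is positive on the line if the reference has negative multipliers.

Take a free orbit in $\mathcal S_n$ with $Z>0$. Choose $\rho_0$ so small that Lemma~\ref{compact}(b) holds for this $Z$ and the reference is a sink. The latter is possible because the pulses multiply its multipliers by $\rho^m$. Let $\mathcal C$ be the union of the components of $\mathcal S_n\cap\{\rho\ge\rho_0\}$ that meet the orbit.

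The set $\mathcal C$ is invariant under $F_\rho$ and $Z$ is constant on it, so it is compact by Lemma~\ref{compact}(a). It is relatively open, because semianalytic sets are locally connected [Bierstone \& Milman 1988]. At $\rho_0$ it contains either the reference alone or nothing. By homotopy invariance there is therefore a number $c\in\{0,1\}$ with the following property. For every divisor $e$ of $n$, the indices of the fixed points of $F_1^e$ in $\mathcal C$ sum to $c$.

Let $A_e$ and $B_e$ be the sums of $i_1$ and of $i_1-i_2$ over the free period-$e$ points of $\mathcal C$. Put $B_{e/2}=0$ for odd $e$. By Lemma~\ref{index}, every term of $B_e$ is nonnegative, and
\[
\sum_{e'\mid e}(A_{e'}-B_{e'/2})=c\qquad\text{for all } e\mid n .
\]
Induction on $e$ gives
\begin{equation}\label{LM}
A_1=c\ge0,\qquad A_e=B_{e/2}\ge0\quad(e>1).
\end{equation}

Every free point of $\mathcal C$ with $i_1=1$ gives a window of its own period, with stable orbits connected to it. For a nonzero point this follows from Lemmas~\ref{compact}(b) and~\ref{cont}; in case (S) the nearby stable orbits lie in $\mathcal C$ because $\mathcal C$ is relatively open. For the reference it holds at small $\rho$.

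If $\Gamma$ is a flip saddle, then $i_1=1$ and (a) follows, with (B) given by Lemma~\ref{cont}. Put $\Gamma_0=\Gamma$ in this case. If $\Gamma$ is a direct saddle, take $n=N$. It contributes negatively to $A_N\ge0$, so $\mathcal C$ contains a free period-$N$ orbit $\Gamma_0$ with $i_1=1$. This completes (a).

For (b), suppose that $\Gamma_l$ is a free orbit of period $2^lN$ with $i_1=1$ and $Z>0$, connected to $\Gamma$. If it is stable, the second alternative holds. Otherwise $i_1-i_2>0$ on it, by Lemma~\ref{index}. Apply Eq.~\ref{LM} to the set $\mathcal C$ of $\Gamma_l$ with $n=2^{l+1}N$. We get $A_n=B_{n/2}>0$, so there is an orbit $\Gamma_{l+1}$ with the same properties and twice the period. Each $\Gamma_l$ gives a window, and (b) follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{switch}]
When $w\ne0$, a force pulse can give the velocity any value. The basin of $\Gamma$ is open, and so is the set of positions attained at $t_{j+2}$ by free solutions on $[t_{j+1},t_{j+2}]$. We can therefore choose a state $(\bar w,\bar v)$ in the basin at time $t_{j+2}^+$, close to $\Gamma$, such that $\bar w\neq0$ is one of these positions.

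By Lemma~\ref{shoot}(b) and continuity, the positions that can be reached at $t_{j+1}$ from $w(t_j)$ contain a half-line extending to $-\infty$. So do the positions at $t_{j+1}$ from which $\bar w$ can be reached at $t_{j+2}$. Pick a negative position common to both. The first pulse aims at this position, the second aims at $\bar w$, and the third sets the velocity to $\bar v$.
\end{proof}

For Eq.~\ref{helm} with the parameters and the six pulse times of Litak {\em et al.} [2007], Theorem~\ref{all} gives stable motions of every period under force pulses. At least $(2^{6N-1}-2^{3N+1})/N$ orbits generate period-$N$ windows, all within one bounded range of strengths. This holds whichever period-1 orbit serves as the reference.

With their own pulses, Theorem~\ref{upo} applies to the reference orbit as soon as it is a flip saddle, which is what their bifurcation diagram indicates. The sequence 1, 2, 4 then continues through all powers of two, unless the free system already has a stable orbit in that sequence. Suppose further that the reference has a transverse homoclinic point. The free system then has saddles of every sufficiently large period [Katok \& Hasselblatt 1995, Sec.~6.5]. By Proposition~\ref{explicit} and Theorem~\ref{upo}, all sufficiently large periods occur stably for some $\epsilon\in(-1,0)$.

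These are existence results. We do not estimate the widths of the windows or the sizes of the basins, and the orbits of Theorem~\ref{all} may lie far from the free attractor. For even $d$ and proportional pulses we obtain only the periods supplied by Theorem~\ref{upo}. Finally, the proofs use a planar phase space and area contraction, so they do not settle the broader suggestion that the method works in every system with a period-doubling cascade.

\section*{References}

Aubry, S. \& Abramovici, G. [1990] ``Chaotic trajectories in the standard map. The concept of anti-integrability'', {\em Physica} D 43, 199--219.

Bierstone, E. \& Milman, P.D. [1988] ``Semianalytic and subanalytic sets'', {\em Publ. Math. IH\'ES} 67, 5--42.

Braverman, E., Kelly, C. \& Rodkina, A. [2020] ``Stabilization of cycles with stochastic prediction-based and target-oriented control'', {\em Chaos} 30, 093116.

Braverman, E. \& Liz, E. [2012] ``Global stabilization of periodic orbits using a proportional feedback control with pulses'', {\em Nonlinear Dynamics} 67, 2467--2475.

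Franks, J. [1985] ``Period doubling and the Lefschetz formula'', {\em Trans. Amer. Math. Soc.} 287, 275--283.

G\"u\'emez, J. \& Mat\'ias, M.A. [1993] ``Control of chaos in unidimensional maps'', {\em Phys. Lett.} A 181, 29--32.

H\'enot, O. \& Lessard, J.-P. [2026] ``Rigorous verification of period-doubling bifurcations in maps'', arXiv:2610.22986.

Katok, A. \& Hasselblatt, B. [1995] {\em Introduction to the modern theory of dynamical systems} (Cambridge University Press, Cambridge).

Kuznetsov, Yu.A. [2004] {\em Elements of applied bifurcation theory}, 3rd ed. (Springer, New York).

Levinson, N. [1944] ``Transformation theory of non-linear differential equations of the second order'', {\em Ann. of Math.} 45, 723--737.

Litak, G., Ali, M. \& Saha, L.M. [2007] ``Pulsive feedback control for stabilizing unstable periodic orbits in a nonlinear oscillator with a non-symmetric potential'', arXiv:nlin/0601031; published version in {\em Int. J. Bifurcation and Chaos} 17, 2797--2803.

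Massera, J.L. [1949] ``The number of subharmonic solutions of non-linear differential equations of the second order'', {\em Ann. of Math.} 50, 118--126.

Nakajima, F. \& Seifert, G. [1983] ``The number of periodic solutions of 2-dimensional periodic systems'', {\em J. Differential Equations} 49, 430--440.

Ortega, R. [1990] ``Topological degree and stability of periodic solutions for certain differential equations'', {\em J. London Math. Soc.} 42, 505--516.

Osipov, G.V., Kozlov, A.K. \& Shalfeev, V.D. [1998] ``Impulse control of chaos in continuous systems'', {\em Phys. Lett.} A 247, 119--128.

Ott, E., Grebogi, C. \& Yorke, J.A. [1990] ``Controlling chaos'', {\em Phys. Rev. Lett.} 64, 1196--1199.

Pyragas, K. [1992] ``Continuous control of chaos by self-controlling feedback'', {\em Phys. Lett.} A 170, 421--428.

Qian, D., Chen, L. \& Sun, X. [2015] ``Periodic solutions of superlinear impulsive differential equations: a geometric approach'', {\em J. Differential Equations} 258, 3088--3106.

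Sander, E. \& Yorke, J.A. [2009] ``Period-doubling cascades for large perturbations of H\'enon families'', {\em J. Fixed Point Theory Appl.} 6, 153--163.

Sander, E. \& Yorke, J.A. [2012] ``Connecting period-doubling cascades to chaos'', {\em Int. J. Bifurcation and Chaos} 22, 1250022.

Sieber, J. [2016] ``Generic stabilizability for time-delayed feedback control'', {\em Proc. R. Soc.} A 472, 20150593.

Thompson, J.M.T. [1989] ``Chaotic phenomena triggering the escape from a potential well'', {\em Proc. R. Soc. London} A 421, 195--225.

Yorke, J.A. \& Alligood, K.T. [1983] ``Cascades of period-doubling bifurcations: a prerequisite for horseshoes'', {\em Bull. Amer. Math. Soc.} 9, 319--322.

Zgliczy\'nski, P. [1996] ``Fixed point index for iterations of maps, topological horseshoe and chaos'', {\em Topol. Methods Nonlinear Anal.} 8, 169--177.

\end{document}
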